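\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{df}[thm]{\bf Definition}
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{rem}[thm]{\bf Remark}
\newtheorem{ex}[thm]{\bf Example}
\numberwithin{equation}{section}

\newcommand{\pf}{\noindent{\bfseries Proof. }}
\newcommand{\mc}{\mathcal}
\newcommand{\W}{\mc{W}}
\newcommand{\cL}{\mc{L}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\ot}{\otimes}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\LG}{\mathrm{LG}}
\newcommand{\ADO}{\mathrm{ADO}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Links--Gould invariants at roots of unity]{Links--Gould invariants at roots of unity and $q$-oscillator representations}
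\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Links--Gould invariant $\LG^{m,n}$ of an arbitrary link when $q^2$ is a primitive $\ell$-th root of unity. We show that, up to a power of the Alexander polynomial, it equals an invariant of Akutsu--Deguchi--Ohtsuki type attached to $\gl_{n+k}$, where $\ell$ divides $m+k$. The case $k=0$ proves the conjecture of De Wit, Ishii and Links that $\LG^{\ell,n}$ specializes to the $n$-th power of the Alexander polynomial. The case $n=k=1$ proves the conjecture of Geer and Patureau-Mirand that the multivariable ADO invariant of order $\ell$ is a specialization of $\LG^{\ell-1,1}$. Both sides are obtained by reduction from one $q$-oscillator representation of a larger quantum superalgebra.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $U_q(\gl_{m|n})$ be the quantized enveloping algebra of the general linear Lie superalgebra. Its typical representations come in continuous families, and so they give link invariants with a variable besides $q$. The smallest family consists of Kac modules of dimension $2^{mn}$. It gives the Links--Gould invariant $\LG^{m,n}_\cL(\tau,q)$ of an oriented link $\cL$ \cite{LG,DIL}, which has a version with one variable $\tau_s$ for each component \cite{GP10}. For $m=n=1$ this is the Alexander--Conway polynomial in $\tau^2$, which we denote by $\nabla_\cL(\tau)$.

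Ordinary quantum groups have continuous families of finite-dimensional representations when $q$ is a root of unity. Let $\xi^2$ be a primitive $\ell$-th root of unity. The $\ell$-dimensional representations of $U_\xi(\mathfrak{sl}_2)$ give the invariant $\ADO_{\ell,\cL}(\tau)$ of Akutsu, Deguchi and Ohtsuki \cite{ADO}, which is again the Alexander polynomial for $\ell=2$.

There are two conjectures on the values of Links--Gould invariants at roots of unity. In \cite{DIL}, De Wit, Ishii and Links conjecture that
\begin{equation}\label{eq:DIL}
\LG^{\ell,n}_\cL(\tau,e^{\pi\sqrt{-1}/\ell})=\nabla_\cL(\tau^\ell)^n\qquad(\ell,n\ge1),
\end{equation}
and prove it for $n=1$. The case $\ell=1$ is due to Kohli for $n=2,3$ \cite{Ko}, and to Kohli and Patureau-Mirand for all $n$ \cite{KP}. In \cite{GP08}, Geer and Patureau-Mirand show that Kashaev's invariants are specializations of the multivariable invariants of $\mathfrak{sl}(m|1)$, and conjecture the same for the multivariable ADO invariants. In our normalization their conjecture reads
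\begin{equation}\label{eq:GP}
\LG^{\ell-1,1}_\cL(\tau,\xi)=\ADO_{\ell,\cL}(\tau)\qquad(\ell\ge2).
\end{equation}
For $\ell=3$ and one variable, this is proved by Takenov for closures of $5$-braids \cite{Ta}, and for all links in \cite{GHK} by means of a skein theory for $\LG^{2,1}$. To our knowledge, \eqref{eq:DIL} has been open for general $\ell,n\ge2$, and \eqref{eq:GP} for $\ell\ge4$.

In this paper, we prove both conjectures, for all links and with one variable for each component. They are special cases of a single formula. For $k\ge0$, we define an invariant $\ADO^{k,n}_{\ell}$ from a module of dimension $\ell^{nk}$ attached to $\gl_{n+k}$, so that $\ADO^{0,n}_\ell=1$ and $\ADO^{1,1}_\ell=\ADO_\ell$. Our main result (Theorem \ref{thm:main}) is that, for $m+k=r\ell$,
\begin{equation}\label{eq:main intro}
\LG^{m,n}_\cL(\tau,\xi)=\ADO^{k,n}_{\ell,\cL}(\tau)\,\nabla_\cL(\tau^\ell)^{n(r-k)},
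\end{equation}
where a negative power of $\nabla_\cL$ is to be moved to the other side. We also obtain the periodicity $\LG^{m+\ell,n}_\cL(\tau,\xi)=\LG^{m,n}_\cL(\tau,\xi)\nabla_\cL(\tau^\ell)^n$.

The method comes from the work of Kwon and Lee \cite{KL}. They compare finite-dimensional representations with infinite-dimensional $q$-oscillator representations by placing both inside a representation of a quantum superalgebra, from which each is recovered by a truncation that preserves the $R$ matrix. They use this to compute spectral decompositions. We use it to compute traces of braids.

We now describe the argument. To a sequence $\e$ of $0$'s and $1$'s we attach a $q$-oscillator representation $\W_\e(t)$, namely a parabolic Verma module of scalar type, and to a braid we attach a graded trace $Z_\e(y)$ on its tensor powers. For $\e=(1^m)$ the module is the Kac module, and $Z_\e(1)$ gives $\LG^{m,n}$. For $\e=(0^k)$ it is infinite-dimensional, and at $q=\xi$ the series $Z_\e(y)$ is a trace on a finite-dimensional quotient divided by a power of a Burau determinant. The two are joined by a mixed sequence:
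\begin{equation}\label{eq:diagram}
\xymatrixcolsep{3pc}\xymatrixrowsep{0.6pc}\xymatrix{
&\W_{(1^{r\ell},0^k)}(t)\ar[dl]\ar[dr]&\\
\W_{(1^m)}(t)&&\W_{(0^k)}(t)}
\end{equation}
The left arrow is a truncation. It deletes $k$ pairs $(1,0)$ and does not change the trace. The right arrow exists only at $q=\xi$, and it is the main new step. It deletes $\ell$ odd indices at a time. We show that, modulo a part which is invisible to the trace, each such block leaves behind $n$ free fermions on which the braid group acts by the Burau representation in the variable $t^\ell$.

Several ingredients have precedents. The cancellation of a pair $(1,0)$ is a form of the Duflo--Serganova reduction \cite{DS}; see \cite{QS} for link invariants. Discarding modules of quantum dimension zero goes back to \cite{An}. It is the mechanism of \cite{DIL} for $n=1$, and its effect on exterior powers is studied in \cite{BEEO}. Exterior powers of Burau representations appear in \cite{Ko,KP}. Our description of the $R$ matrix in terms of a Borel subalgebra is close to \cite{GK}. Proposition \ref{prop:boson} is a graded version of a factorization found for $\mathfrak{sl}_2$ by Willetts \cite{Wi} and Martel--Willetts \cite{MW}.

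Section \ref{sec:prelim} fixes the notations and introduces $\W_\e(t)$. Section \ref{sec:R} treats the $R$ matrix and expresses the Links--Gould invariants as traces. In Section \ref{sec:root}, we define $\ADO^{k,n}_\ell$ and state the main theorem. In Section \ref{sec:super}, we construct the two arrows in \eqref{eq:diagram} and prove it.

\section{Preliminary}\label{sec:prelim}

\subsection{Notations}
We fix positive integers $n$ and $\ell$, and use the following notations:
\begin{itemize}
\item[$\bullet$] $\e=(\e_{n+1},\dots,\e_N)$ : a possibly empty sequence of $0$'s and $1$'s. We put $\e_i=0$ for $i\le n$, and call an index $a$ even or odd according to $\e_a$,
\item[$\bullet$] $\I^-=\{1,\dots,n\}$ and $\I^+=\{n+1,\dots,N\}$,
\item[$\bullet$] $V$ : the superspace with basis $e_1,\dots,e_N$, where $e_a$ has parity $\e_a$ and weight $\de_a$, and $(\de_a|\de_b)=(-1)^{\e_a}\de_{ab}$,
\item[$\bullet$] $p=q^2$, and $p_a=1$ for even $a$, $p_a=-p$ for odd $a$,
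\item[$\bullet$] $\kappa_1=1$ and $\kappa_{a+1}=p^{-1}p_ap_{a+1}\kappa_a$,
\item[$\bullet$] $\alpha_1,\dots,\alpha_u$ : generic parameters, with $\tau_s=q^{-\alpha_s}$ and $t_s=\tau_s^{-2}$ regarded as indeterminates. The letters $t,t'$ stand for any of the $t_s$,
\item[$\bullet$] ${\bf A}=\Z[p^{\pm1},t_1^{\pm1},\dots,t_u^{\pm1}]$,
\item[$\bullet$] $\xi\in\C$ : a number such that $\zeta=\xi^2$ is a primitive $\ell$-th root of unity.
\end{itemize}
The words ``at $p=\zeta$'' refer to the base change from ${\bf A}$ to $\C(t_1,\dots,t_u)$ given by $p\mapsto\zeta$.

\subsection{The algebra $\mc A(\e)$}
Define $\check R$ on $V\ot V$ by
\begin{equation}\label{eq:Hecke}
\begin{gathered}
\check R(e_a\ot e_a)=p_a\,e_a\ot e_a,\qquad \check R(e_b\ot e_a)=e_a\ot e_b,\\
\check R(e_a\ot e_b)=p\,e_b\ot e_a+(1-p)\,e_a\ot e_b\qquad(a<b).
\end{gathered}
\end{equation}
Let $\mc A(\e)$ be the algebra generated by $x_{ai}$ ($a\ge i$) and $x_{aa}^{-1}$, subject to the following relations for $a<b$ and $i<j$, where $x_{ai}=0$ for $a<i$:
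\begin{gather}
x_{bi}x_{ai}=p_i\,x_{ai}x_{bi},\qquad x_{ai}x_{aj}=p\,p_a^{-1}x_{aj}x_{ai},\qquad x_{bi}x_{aj}=p\,x_{aj}x_{bi},\label{eq:rel1}\\
x_{ai}x_{bj}-x_{bj}x_{ai}=(p-1)\,x_{aj}x_{bi},\label{eq:rel2}
\end{gather}
together with $x_{ai}^2=0$ whenever $\e_a\ne\e_i$. We call $a$ the row and $i$ the column of $x_{ai}$, and we call the right-hand side of \eqref{eq:rel2} the {\em exchange term}. The weight of $x_{ai}$ is $\de_a-\de_i$.

These relations express the Yang--Baxter equation for $\check R$ and an operator
\begin{equation}\label{eq:L}
X\ot V\longrightarrow V\ot X,\qquad w\ot e_a\longmapsto\sum_{i\le a}e_i\ot x_{ai}w.
\end{equation}
As in \cite{FRT}, $\mc A(\e)$ is a bialgebra with
\begin{equation}\label{eq:Delta}
\Delta(x_{ai})=\sum_{i\le k\le a}x_{ki}\ot x_{ak}.
\end{equation}
No sign rule is used in tensor products. Taking $\check R$ for \eqref{eq:L} makes $V$ a module: for $a<b$, the operator $x_{ba}$ sends $e_a$ to $(1-p)e_b$ and kills the other basis vectors, and $x_{bb}$ multiplies $e_a$ by $p$, $p_a$, $1$ for $a<b$, $a=b$, $a>b$, respectively.

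\subsection{The $q$-oscillator representation $\W_\e(t)$}\label{subsec:osc}
Let $\omega_s=\alpha_s(\de_1+\dots+\de_n)$. Let $\W_\e(t_s)$ be the $U_q(\gl(V))$-module parabolically induced from the even one-dimensional module of weight $\omega_s$ over the Levi subalgebra with blocks $\I^-$ and $\I^+$. We denote its highest weight vector by $v$. For $\e=(1^m)$ it is the Kac module of dimension $2^{mn}$.

We use the following standard facts \cite{KT,Ya}. The universal $R$ matrix gives a braiding $\mathsf c$ on these modules and $V$. We choose it so that, for vectors $w,w'$ of weights $\mu,\nu$,
\[
\mathsf c(w\ot w')=\chi_0(\mu,\nu)\,w'\ot w+\cdots,\qquad\chi_0(\mu,\nu)=(-1)^{|\mu||\nu|}q^{-(\mu|\nu)},
\]
where $|\mu|$ is the parity, and the omitted terms involve raising operators applied to $w'$ and lowering operators applied to $w$. The terms of first order are given by the Chevalley generators, up to invertible diagonal factors. On $V\ot V$, the only omitted terms are $(q^{-1}-q)e_a\ot e_b$ in $\mathsf c(e_a\ot e_b)$ for $a<b$.

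It is convenient to twist $\mathsf c$ as in \cite{Re}. Let $\Gamma$ be the free abelian group on the symbols $\de_a$ and $\omega_s$. Let $z$ be the symmetric bicharacter of $\Gamma$ with
\[
z(\de_a,\de_b)=q,\qquad z(\omega_s,\de_a)=q^{\alpha_s},\qquad z(\omega_s,\omega_{s'})=q^{n\alpha_s\alpha_{s'}}.
\]
It is trivial on roots, so it gives a scalar for each pair of our modules. Let $\chi$ be the bicharacter such that $\chi(\de_a,\de_b)$ is $p$, $p_a$, $1$ for $a<b$, $a=b$, $a>b$, and
\[
\chi(\omega_s,\de_a)=\begin{cases}1&(a\in\I^-),\\ t_s&(a\in\I^+),\end{cases}\qquad\chi(\,\cdot\,,\omega_s)=1.
\]
Checking basis elements and pairs of them, we see that $\chi/(z\chi_0)$ is alternating. Hence it equals $\sigma(\mu,\nu)/\sigma(\nu,\mu)$ for some bicharacter $\sigma$. Let $\Sigma$ act on $w\ot w'$ by $\sigma(\mu,\nu)$, and put
\[
\mathsf c'=z\,\Sigma^{-1}\mathsf c\,\Sigma.
\]
The leading coefficient of $\mathsf c'$ is $\chi$, and $\mathsf c'=\check R$ on $V\ot V$. On a tensor product of several modules, the braid operators defined by $\mathsf c'$ and by $z\mathsf c$ are conjugate under the diagonal operator $\prod_{i<j}\sigma(\mu_i,\mu_j)$. In particular, $\mathsf c'$ satisfies the Yang--Baxter equation. Taking $\mathsf c'$ for \eqref{eq:L}, we make $\W_\e(t)$ an $\mc A(\e)$-module, and
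\begin{equation}\label{eq:vac}
x_{ii}v=v\ \ (i\in\I^-),\qquad x_{jj}v=tv\ \ (j\in\I^+),\qquad x_{ab}v=0,
\end{equation}
where $a>b$ lie both in $\I^-$ or both in $\I^+$.

We call $x_{ji}$ with $j\in\I^+$ and $i\in\I^-$ a {\em creation operator}.

\begin{lem}\label{lem:PBW}
Fix any order on the creation operators. The ordered monomials in them, with exponents at most $1$ for odd rows, applied to $v$, form a basis of $\W_\e(t)$. The ${\bf A}$-span of this basis is independent of the order, and is stable under all $x_{ai}$ and $x_{aa}^{-1}$.
\end{lem}
\pf The exchange term has a smaller sum of the products (row)$\times$(column) than the left-hand side of \eqref{eq:rel2}. So any product of creation operators can be reordered over ${\bf A}$. The other generators can be moved to the right by \eqref{eq:rel1} and \eqref{eq:rel2}, and then evaluated by \eqref{eq:vac}. Thus the ${\bf A}$-span is stable and independent of the order. The $x_{a+1,a}$ are the lowering Chevalley generators up to invertible diagonal factors, so the monomials span $\W_\e(t)$. They are independent by the PBW character formula.
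\qed\vskip 2mm

From now on, $\W_\e(t)$ denotes this lattice or a base change of it. Weights are measured relative to $v$, and the {\em degree} of a monomial is its number of factors. Each $x_{aa}$ acts on each weight space of a tensor product of these modules by a unit. We let $\kappa$ act on the weight space of weight $\sum\mu_a\de_a$ by $\prod\kappa_a^{\mu_a}$.

\section{Normalized $R$ matrix and link invariants}\label{sec:R}

\subsection{Normalized $R$ matrix}
Let $R_\e:\W_\e(t)\ot\W_\e(t')\to\W_\e(t')\ot\W_\e(t)$ be the map $\mathsf c'$. It is $\mc A(\e)$-linear by the Yang--Baxter equation. Since $v$ is a highest weight vector and $\chi(\,\cdot\,,\omega_s)=1$, we have
\begin{equation}\label{eq:Rv}
R_\e(w\ot v)=v\ot w\qquad(w\in\W_\e(t)).
\end{equation}

\begin{lem}\label{lem:unique}
The lattice $\W_\e(t)\ot\W_\e(t')$ is generated under the creation operators by $\W_\e(t)\ot v$, and also by $v\ot\W_\e(t')$. Hence $R_\e^{\pm1}$ are defined over ${\bf A}$, and after any base change $R_\e$ is the only $\mc A(\e)$-linear map satisfying \eqref{eq:Rv}.
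\end{lem}
\pf By \eqref{eq:Delta},
\[
x_{ii}w\ot x_{ji}w'=\Delta(x_{ji})(w\ot w')-\sum_{i<k\le j}x_{ki}w\ot x_{jk}w'.
\]
For $k\in\I^+$, the operator $x_{jk}$ preserves the degree. So the first claim follows by induction on the degree of the second factor and descending induction on $i$. For the second claim, solve instead for the term $k=j$, and use induction on the degree of the first factor and on $j$. The rest follows from \eqref{eq:Rv}.
\qed

\subsection{Links--Gould invariants}\label{subsec:LG}
Let $\cL$ be an oriented link with components $1,\dots,u$, presented as the closure of a braid $\beta$ with $h$ strands. We assume that the first strand belongs to the first component. Let $\tau_{(k)}$ and $t_{(k)}$ be the variables of the component containing the $k$-th strand. The braid acts through $R_\e$ on
\[
X=\W_\e(t_{(1)})\ot\dots\ot\W_\e(t_{(h)})=\bigoplus_{d\ge0}X_d,
\]
where $d$ is the total degree. Let $P$ be the projection of $X$ onto the part in which the first factor has degree $0$. We define
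\begin{equation}\label{eq:Z}
Z_\e(y)=\sum_{d\ge0}y^d\,\tr\left(\kappa P\beta\,|\,X_d\right)\in{\bf A}[[y]].
\end{equation}
Let $o_s$ be the sum of the signs of the crossings at which the $s$-th component passes over, and put
\[
M=\prod_{k=2}^h\tau_{(k)}\prod_{s=1}^u\tau_s^{o_s}.
\]

\begin{prop}\label{prop:LG}
Let $\e=(1^m)$. Consider the Reshetikhin--Turaev scalar of the zero-framed $(1,1)$-tangle obtained by cutting the first component of $\cL$, where the $s$-th component is colored by $\W_\e(t_s)$. Up to a monomial factor that depends only on the linking numbers, and equals $1$ for a knot, it is
\begin{equation}\label{eq:LG}
\LG^{m,n}_\cL(\tau,q):=M^{mn}Z_{(1^m)}(1).
\end{equation}
When all $\tau_s$ are equal, \eqref{eq:LG} is the usual Links--Gould invariant.
\end{prop}
\pf The closed strands contribute a partial trace weighted by $(-1)^{|\mu|}q^{(2\rho|\mu)}$. This operator is $g_s\kappa$ on $\W_\e(t_s)$, where $g_s=q^{(2\rho|\omega_s)}=\tau_s^{mn}$. We evaluate the resulting scalar on $v$. Diagonal conjugation does not change \eqref{eq:Z}. So, with the blackboard framing, the scalar is $Z_\e(1)$ times $\prod_{k\ge2}g_{(k)}$, times a factor $z^{\mp1}$ for each crossing of sign $\pm1$.

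For $h=2$ and $\beta=\sigma_1^{-1}$, we have $Z_\e=1$ by \eqref{eq:Rv}. Hence a negative kink contributes $g_s\,z(\omega_s,\omega_s)$. Correcting the framing of each component gives \eqref{eq:LG} up to a monomial in the $z(\omega_s,\omega_{s'})$ and $g_s$, whose exponents are determined by the linking numbers. When all colors are equal, the usual invariant is obtained by correcting for the total writhe $\sum o_s$, and this gives \eqref{eq:LG} exactly.
\qed

\begin{rem}\label{rem:conv}{\rm
Other conventions use the inverse braiding, or exchange the even and odd parts of $V$. The first change replaces every link by its mirror image, and the second amounts to replacing $q$ by $q^{-1}$. Our results hold for every link and every choice of $\xi$, so they are not affected.
}\end{rem}

\subsection{Burau matrix}
Let $B_\beta(t)$ be the $h\times h$ colored Burau matrix of $\beta$. Here a positive crossing of two adjacent strands, with incoming colors $t,t'$, acts on the corresponding basis vectors by
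\begin{equation}\label{eq:Burau}
\theta^{1}\longmapsto\theta^{2},\qquad\theta^{2}+t'\theta^{1}\longmapsto\theta^{2}+t\,\theta^{1}.
\end{equation}
Let $B^\circ_\beta(t)$ be obtained by deleting its first row and column, and put
\begin{equation}\label{eq:nabla}
\nabla_\cL(\tau)=M\det\left(1-B^\circ_\beta(t)\right),\qquad\mathsf D(y)=\det\left(1-y^\ell B^\circ_\beta(t^\ell)\right),
\end{equation}
where $t^\ell=(t_1^\ell,\dots,t_u^\ell)$. Thus $\nabla_\cL(\tau^\ell)=M^\ell\,\mathsf D(1)$.

The first formula is the classical expression for the Alexander polynomial. When all colors are equal, $\nabla_\cL$ is $1$ on the unknot and satisfies $\nabla_{+}-\nabla_{-}=(\tau-\tau^{-1})\nabla_0$. In general, it is the Conway potential function multiplied by $\tau_1-\tau_1^{-1}$.

\section{$q$-oscillator representations at roots of unity}\label{sec:root}

\subsection{Central elements}
In this section we work at $p=\zeta$. The next lemma is a form of the quantum Frobenius map (cf.~\cite{PW}).

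\begin{lem}\label{lem:central}
If $a$ and $i$ are even, then $x_{ai}^\ell$ is central. In particular, on $\W_\e(t)$ it acts by $0$ if $a>i$ lie both in $\I^-$ or both in $\I^+$, by $1$ if $a=i\in\I^-$, and by $t^\ell$ if $a=i\in\I^+$.
\end{lem}
\pf Put $x=x_{ai}$, and let $x'$ be another generator. If the pair occurs in \eqref{eq:rel1}, then they commute up to a power of $p$. Otherwise $xx'-x'x=\pm(p-1)e$, where $e$ is the product of a generator in the row of $x$ and one in its column. Then $xe=p^{\pm1}ex$ by \eqref{eq:rel1}, and $x^\ell x'-x'x^\ell$ is a multiple of $(p-1)(1+p+\dots+p^{\ell-1})=0$. The second claim follows from \eqref{eq:vac}.
\qed

\subsection{ADO invariants}
Let $\e=(0^k)$. For a creation operator $x_{ji}$, put $f_{ji}=x_{ji}^\ell$. By Lemmas \ref{lem:PBW} and \ref{lem:central}, $\W_\e(t)$ is free over the polynomial ring in the $f_{ji}$, and
\[
\mc N(t)=\W_\e(t)\Big/\sum_{j,i}f_{ji}\W_\e(t)
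\]
is an $\mc A(\e)$-module of dimension $\ell^{nk}$.

\begin{prop}\label{prop:boson}
The map $R_{(0^k)}$ descends to $\mc N(t)\ot\mc N(t')$. Let $Z^{\rm red}_k(y)$ be the polynomial defined as in \eqref{eq:Z} with $\mc N$ in place of $\W_\e$. Then
\[
Z_{(0^k)}(y)=Z^{\rm red}_k(y)\,\mathsf D(y)^{-nk}.
\]
\end{prop}
\pf Put $f=f_{ji}$ and $R=R_\e$. By \eqref{eq:rel1}, each summand of $\Delta(x_{ji})$ in \eqref{eq:Delta} $p$-commutes with all later ones. The $q$-binomial theorem gives $\Delta(f)=\sum_ax_{ai}^\ell\ot x_{ja}^\ell$. By Lemma \ref{lem:central}, this acts on $\W_\e(t)\ot\W_\e(t')$ as $1\ot f+t'^\ell f\ot1$. Hence
\[
R\,(1\ot f+t'^\ell f\ot1)=(1\ot f+t^\ell f\ot1)\,R,\qquad R\,(f\ot1)=(1\ot f)\,R.
\]
The second identity holds by Lemma \ref{lem:unique}, because both sides are $\mc A(\e)$-linear and agree on $\W_\e(t)\ot v$. This proves the first claim.

Let $S$ be the polynomial ring generated by the copies of the $f_{ji}$ in the $h$ tensor factors, and let $\mathfrak m$ be its augmentation ideal. Comparing with \eqref{eq:Burau}, we see that $\beta$ normalizes $S$, and acts on the $h$ copies of each $f_{ji}$ by $B_\beta(t^\ell)$. The operators $\beta$, $P$ and $\kappa$ preserve the $\mathfrak m$-adic filtration of $X$. On the associated graded space $S\ot(X/\mathfrak mX)$, each of them is a tensor product. On $S$, the operator $\kappa$ is trivial since $(\kappa_j/\kappa_i)^\ell=1$, and $P$ sets the variables of the first factor to zero. Each variable has degree $\ell$, so the graded trace on $S$ is $\mathsf D(y)^{-nk}$.
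\qed

\begin{df}{\rm
We put $\ADO^{k,n}_{\ell,\cL}(\tau)=M^{nk(\ell-1)}Z^{\rm red}_k(1)$.
}\end{df}

\begin{prop}\label{prop:ADO}
For $\ell\ge2$, $\ADO^{1,1}_{\ell}$ is the $(1,1)$-tangle invariant $\ADO_\ell$ of Akutsu, Deguchi and Ohtsuki, normalized as in Proposition \ref{prop:LG}.
\end{prop}
\pf That invariant is the Reshetikhin--Turaev scalar for the $\ell$-dimensional highest weight modules of the unrolled quantum group of $\mathfrak{sl}_2$ at $q=\xi$, with pivotal element $K^{1-\ell}$ \cite{CGP,GPT}. Its braiding has the form described in Section \ref{subsec:osc}, up to scalars. The same twist turns the module of highest weight $\alpha_s$ into the $\mc A(\e)$-module with basis $x_{21}^jv$ ($0\le j<\ell$), which is $\mc N(t_s)$. The twisted braiding is $\mc A(\e)$-linear and satisfies \eqref{eq:Rv}. So it is the map in Proposition \ref{prop:boson}, by Lemma \ref{lem:unique}. The pivotal element acts on $x_{21}^jv$ by $\tau_s^{\ell-1}\zeta^{-j}$, that is, as $\tau_s^{\ell-1}\kappa$. Now argue as in Proposition \ref{prop:LG} with $g_s=\tau_s^{\ell-1}$.
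\qed

\subsection{Specializations of Links--Gould invariants}
We can now state the main result. It is proved in Section \ref{subsec:proof}.

\begin{thm}\label{thm:main}
Let $m,k,r\ge0$ satisfy $m+k=r\ell$. For every oriented link $\cL$, we have
\begin{align*}
\LG^{m,n}_\cL(\tau,\xi)&=\ADO^{k,n}_{\ell,\cL}(\tau)\,\nabla_\cL(\tau^\ell)^{n(r-k)}&&\text{if $r\ge k$},\\
\ADO^{k,n}_{\ell,\cL}(\tau)&=\LG^{m,n}_\cL(\tau,\xi)\,\nabla_\cL(\tau^\ell)^{n(k-r)}&&\text{if $r\le k$}.
\end{align*}
Moreover, for all $m\ge0$,
\[
\LG^{m+\ell,n}_\cL(\tau,\xi)=\LG^{m,n}_\cL(\tau,\xi)\,\nabla_\cL(\tau^\ell)^n.
\]
\end{thm}

Taking $r=\lceil k/\ell\rceil$ shows in particular that $\ADO^{k,n}_{\ell,\cL}$ does not depend on the choice of $\beta$. Taking $r=1$ with $k=0$, and $r=1$ with $k=n=1$, gives the following.

\begin{cor}\label{cor:conj}
For every oriented link $\cL$, with one variable for each component, we have
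\begin{itemize}
\item[(1)] $\LG^{\ell,n}_\cL(\tau,\xi)=\nabla_\cL(\tau^\ell)^n$ for all $\ell,n\ge1$,
\item[(2)] $\LG^{\ell-1,1}_\cL(\tau,\xi)=\ADO_{\ell,\cL}(\tau)$ for all $\ell\ge2$.
\end{itemize}
\end{cor}

\begin{rem}{\rm
The multivariable invariants in \cite{ADO,GP08} do not depend on a marked component. They are obtained from the two sides of (2) by multiplying by a modified dimension \cite{GPT}. In both theories, this is a constant divided by the value of the $(1,1)$-tangle invariant on the Hopf link. These values agree by (2). Hence the unmarked invariants also agree, up to a normalizing constant and the factors depending on linking numbers in Proposition \ref{prop:LG}.
}\end{rem}

\begin{ex}{\rm
Let $n=1$, $h=2$ and $\beta=\sigma_1$. From \eqref{eq:Rv} one finds
\[
Z_{(1,1)}(y)=1-(1+p)(1-t)y+p(1-t)(1-p^{-1}t)y^2.
\]
For $\ell=2$ this becomes $1-(1-t^2)y^2=\mathsf D(y)$. For $\ell=3$ it becomes
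\[
1+\zeta^{-1}(1-t)y+\zeta^{-2}(1-t)(1-\zeta^{-1}t)y^2=Z^{\rm red}_1(y).
\]
}\end{ex}

\section{Reduction of $q$-oscillator representations of quantum superalgebras}\label{sec:super}

\subsection{Truncation}
Let $J\subset\I^+$ be a set of consecutive indices, and let $\e'$ be obtained from $\e$ by deleting the entries in $J$. We keep the labels of the remaining indices. The {\em $J$-degree} of a monomial is its number of factors with row in $J$. Let $\W'(t)\subset\W_\e(t)$ be the part of $J$-degree zero. The next lemma is the analogue in our setting of the compatibility of truncation with $R$ matrices in \cite{KL}.

\begin{lem}\label{lem:trunc}
The $x_{ab}$ with $a,b\notin J$ make $\W'(t)$ an $\mc A(\e')$-module isomorphic to $\W_{\e'}(t)$, and $R_\e$ restricts to $R_{\e'}$ on $\W'(t)\ot\W'(t')$.
\end{lem}
\pf These generators satisfy the relations of $\mc A(\e')$ and \eqref{eq:vac}, so the first claim follows from Lemma \ref{lem:PBW}. A term $x_{kb}\ot x_{ak}$ of $\Delta(x_{ab})$ with $k\in J$ lowers the $J$-degree of the second factor, so it kills $\W'(t)\ot\W'(t')$. Hence this space is the tensor product of $\mc A(\e')$-modules. It is preserved by $R_\e$, which preserves weights. Now apply Lemma \ref{lem:unique}.
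\qed

\subsection{Restriction to a block}
Let $\mc H$ be the sub-bialgebra generated by $x_{ab}$ and $x_{aa}^{-1}$ for $a,b\in J$. Put $F_a=x_{a+1,a}$ for $a,a+1\in J$. We need two consequences of \eqref{eq:rel1} and \eqref{eq:rel2}. First,
\begin{equation}\label{eq:commute}
\text{$x_{ab}$ commutes with $x_{kk'}$ up to a power of $p$}\qquad(a,b\in J,\ k,k'\notin J),
\end{equation}
since any exchange term that occurs contains an entry above the diagonal. Second, for $b>i$ and any rows $a,c$,
\begin{equation}\label{eq:move}
x_{ab}x_{ci}=\begin{cases}x_{ci}x_{ab}+(p^{-1}-1)x_{ai}x_{cb}&(c<a),\\ p^{-1}p_a\,x_{ci}x_{ab}&(c=a),\\ p^{-1}x_{ci}x_{ab}&(c>a).\end{cases}
\end{equation}

Let $E$ be the span of $e_a$ ($a\in J$), on which $x_{ab}\in\mc H$ acts by $p^{-1}$ times its action on $V$. Let $S^d$ be the part of degree $d$ in the commutative algebra generated by $e_a$ ($a\in J$), with $e_a^2=0$ for odd $a$. For $\nu\in\Z_{\ge0}^n$, let $\mc B_\nu$ be the span of the products of creation operators with rows in $J$ which have $\nu_i$ factors in column $i$.

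\begin{lem}\label{lem:block}
The space $S^d$ is a quotient $\mc H$-module of $E^{\ot d}$. We have $\W_\e(t)=\bigoplus_{\nu,w}\mc B_\nu w$, where $w$ runs over a monomial basis of $\W'(t)$. Each $w$ spans a one-dimensional $\mc H$-module $C_w$, and
\[
\mc B_\nu w\cong C_w\ot S^{\nu_n}\ot\dots\ot S^{\nu_1}
\]
as $\mc H$-modules graded by the weights in $J$.
\end{lem}
\pf The claim on $C_w$ follows from \eqref{eq:commute} and \eqref{eq:vac}. By \eqref{eq:Delta} and \eqref{eq:move}, for each $i\in\I^-$ the map
\[
\W_\e(t)\ot E\longrightarrow\W_\e(t),\qquad w'\ot e_c\longmapsto x_{ci}w',
\]
is $\mc H$-linear. The creation operators in one column commute, and those with odd rows square to zero. By Lemma \ref{lem:PBW}, iterating this map on $v$ identifies $S^d$ with the image of $C_v\ot E^{\ot d}$. Tensoring with $C_v$ only multiplies all $x_{ab}$ by $t$, so $S^d$ is a quotient module. Iterating on $w$ with $i=n,\dots,1$ gives the rest, by Lemma \ref{lem:PBW} for an order in which the rows in $J$ stand on the left, arranged by columns.
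\qed

\subsection{Negligible summands}
We consider the following two cases:
\begin{itemize}
\item[(A)] $J=\{a,a+1\}$ with $a$ odd and $a+1$ even, and $p$ is generic;
\item[(B)] $J=\{n+1,\dots,n+\ell\}$ consists of odd indices, and $p=\zeta$.
\end{itemize}
Call $d$ {\em negligible} if $d>0$ in case (A), or $0<d<\ell$ in case (B). For all other $d$ with $S^d\ne0$, the module $S^d$ is one-dimensional. For negligible $d$, we have
\begin{equation}\label{eq:qdim}
\tr(\kappa\,|\,S^d)=0.
\end{equation}
Indeed, in case (A) the trace is $\kappa_{a+1}^{d-1}(\kappa_a+\kappa_{a+1})$, and $\kappa_{a+1}=-\kappa_a$. In case (B) it is the $d$-th elementary symmetric function of $-\kappa_n\zeta^j$ ($0\le j<\ell$).

Moreover, the weight spaces of such an $S^d$ are one-dimensional. The operator $F_a$ sends a monomial containing $e_a$ to a non-zero multiple of the monomial with $e_a$ replaced by $e_{a+1}$, since $a$ is odd and $p\ne1$. So the $F_a$ generate $S^d$ from a single monomial. Hence a weight-preserving endomorphism of $S^d$ commuting with all $F_a$ is a scalar.

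Write $\W_\e(t)=\W^0(t)\oplus\W^1(t)$, where $\W^1(t)$ is the sum of the $\mc B_\nu w$ with some $\nu_i$ negligible, and $\W^0(t)$ is the sum of the others. For a tensor product $X$ of such modules, let $X^0$ be the tensor product of the $\W^0$, and let $X^1$ be the sum of the remaining terms. Let $\pi:X\to X^0$ be the projection. Both summands are $\mc H$-submodules, and the $F_a$ act by zero on $X^0$.

\begin{lem}\label{lem:trace zero}
Let $f$ be a weight-preserving endomorphism of $X^1$ commuting with all $F_a$. Then $\tr(\kappa f\,|\,X^1\cap X_d)=0$ for all $d$.
\end{lem}
\pf By Lemma \ref{lem:block}, $X^1$ is a direct sum of tensor products of one-dimensional modules and modules $S^{d'}$, with at least one $d'$ negligible. Single out the leftmost negligible factor. Then each summand has the form $Y_0\ot Y$, where $Y_0=C\ot S^{d'}$ with $\dim C=1$ and $d'$ negligible. Passing to diagonal blocks, we may assume that $f$ is an endomorphism of $Y_0\ot Y$. It commutes with the $x_{aa}$, since it preserves weights.

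Put $H=x_{aa}x_{a+1,a+1}^{-1}$ and $\phi=F_ax_{a+1,a+1}^{-1}$. Then
\[
\Delta(\phi)=\phi\ot1+H\ot\phi,\qquad H\phi H^{-1}=p\,p_a^{-1}p_{a+1}^{-1}\phi.
\]
By the definition of $\kappa_a$, the operator $\kappa H$ commutes with $\phi$. Let $g=\tr_Y((1\ot\kappa)f)$. Since $f$ commutes with $\Delta(\phi)$,
\[
\phi g-g\phi=\tr_Y\big((1\ot\kappa)f(H\ot\phi)\big)-\tr_Y\big((H\ot\kappa\phi)f\big).
\]
Now $f(H\ot\phi)=(H\ot H)f(1\ot H^{-1}\phi)$. By cyclicity of $\tr_Y$, the first term equals $\tr_Y((H\ot H^{-1}\phi\kappa H)f)$, which is the second term. Thus $g$ preserves weights and commutes with all $F_a$, so it is a scalar. Then $\tr(\kappa f)=\tr(\kappa g\,|\,Y_0)=0$ by \eqref{eq:qdim}.
\qed\vskip 2mm

Call a weight-homogeneous linear map between two such tensor products {\em admissible} if it commutes with each $F_a$ up to a non-zero scalar. For an admissible $f$, put $\overline f=\pi f|_{X^0}$.

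\begin{lem}\label{lem:mult}
If $f$ and $f'$ are admissible and composable, then $\overline{f'f}=\overline{f'}\,\overline f$.
\end{lem}
\pf We first show that a weight vector $w\in X^1$ killed by all $F_a$ lies in $\sum_aF_aX^1$. Otherwise there is a homogeneous linear form $\lambda$ on $X^1$ which vanishes on $\sum_aF_aX^1$ and has $\lambda(w)=1$. The map $w'\mapsto\lambda(w')w$ commutes with all $F_a$, and its product with $\kappa$ has non-zero trace. This contradicts Lemma \ref{lem:trace zero}.

Now let $w\in X^0$ be a weight vector. The vector $(1-\pi)fw$ is killed by all $F_a$, so it lies in the sum of their images. The same is then true of $f'(1-\pi)fw$, which is therefore killed by $\pi$.
\qed\vskip 2mm

The operators $\beta$ and $P$ commute with $\mc H$, and $P$ commutes with $\pi$. So Lemma \ref{lem:trace zero} gives
\begin{equation}\label{eq:localize}
Z_\e(y)=\sum_dy^d\,\tr\left(\kappa P\overline\beta\,|\,X^0\cap X_d\right).
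\end{equation}
By Lemma \ref{lem:mult}, $\overline\beta$ is the product of the operators $\overline R_\e^{\,\pm1}$ attached to the crossings. In both cases (A) and (B), the $\kappa_a$ with $a\notin J$ are the same as those defined by $\e'$. Indeed, the $\kappa_a$ after $J$ differ from those for $\e'$ by the factor $\prod_{c\in J}p^{-1}p_c^2$, which is $1$.

\begin{prop}\label{prop:cancel}
If $\e'$ is obtained from $\e$ by deleting two consecutive entries $(1,0)$, then $Z_\e(y)=Z_{\e'}(y)$ in ${\bf A}[[y]]$.
\end{prop}
\pf In case (A) we have $\W^0(t)=\W'(t)$. The claim follows from \eqref{eq:localize} and Lemma \ref{lem:trunc}.
\qed

\subsection{Deleting $\ell$ odd indices}
We now assume (B), so that $\e=(1^\ell,\e')$ and $p=\zeta$. Put
\[
D_i=\prod_{a\in J}x_{ai}\quad(i\in\I^-),\qquad K=\prod_{a\in J}x_{aa}.
\]
The factors of $D_i$ commute and square to zero. For $a\in J$ and $b>i$, we have
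\begin{equation}\label{eq:xD}
x_{ab}D_i=-p^{\,a-n-\ell}D_i\,x_{ab}.
\end{equation}
To see this, write the factor $x_{ai}$ of $D_i$ first and apply \eqref{eq:move}. Every exchange term contains $x_{ai}$ a second time and vanishes. The product of the scalars in \eqref{eq:xD} over $a\in J$ is $(-1)^\ell\zeta^{-\ell(\ell-1)/2}=-1$. Hence
\[
D_jD_i=-D_iD_j,\qquad KD_i=-D_iK.
\]
Let $G$ be the exterior algebra on $D_1,\dots,D_n$. Then
\[
\W^0(t)=G\,\W'(t)\cong G\ot\W_{\e'}(t).
\]
By \eqref{eq:rel1}, each $x_{aa}$ ($a\in J$) acts by $tp^{-d}$ on the part of $\W'(t)$ of degree $d$. So $K$ acts on $\W^0(t)$ as $t^\ell\varsigma\ot1$, where $\varsigma$ is the parity operator of $G$. By \eqref{eq:commute} and \eqref{eq:xD}, the elements $D_i$ and $x_{kk'}$ ($k,k'\notin J$) act by admissible operators on every tensor product.

\begin{lem}\label{lem:bar}
Let $k,k'\notin J$ and $i\in\I^-$. Identify $\W^0(t)\ot\W^0(t')$ with
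\[
(G\ot G)\ot\big(\W_{\e'}(t)\ot\W_{\e'}(t')\big).
\]
\begin{itemize}
\item[(1)] $\overline{\Delta(x_{kk'})}$ acts on the second factor only, by the comultiplication of $\mc A(\e')$.
\item[(2)] $\overline{\Delta(D_i)}$ acts on the first factor only, as $1\ot D_i+t'^\ell D_i\ot\varsigma$.
\end{itemize}
\end{lem}
\pf (1) We first show that
\begin{equation}\label{eq:xbar}
\pi(x_{kk'}gw)=g\,x_{kk'}w\qquad(g\in G,\ w\in\W'(t)).
\end{equation}
Let $g$ be a product of $D_i$'s, and move $x_{kk'}$ to the right through its factors $x_{ci}$. If we never take an exchange term, each factor contributes a power of $p$ which does not depend on $c\in J$. Since $p^\ell=1$, this gives $g\,x_{kk'}w$.

If $k'\in\I^+$, all exchange terms vanish. If $k'\in\I^-$, an exchange term swaps the columns of the moving generator and of $x_{ci}$. The column of the moving generator increases if $k\in\I^-$, and decreases if $k\in\I^+$. So after one or more exchanges it is some $k''\ne k'$, and the resulting vector lies in $\mc B_\nu\W'(t)$ with $\nu_{k'}\equiv1\pmod\ell$. For $\ell\ge2$ it is killed by $\pi$. For $\ell=1$ there are no exchange terms, because $p=1$. This proves \eqref{eq:xbar}.

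It remains to discard the terms $x_{ak'}\ot x_{ka}$ of $\Delta(x_{kk'})$ with $a\in J$. They change the $J$-degree of each tensor factor by $\pm1$. For $\ell\ge2$ they are killed by $\pi$, since all $J$-degrees in $\W^0$ are multiples of $\ell$. For $\ell=1$, the element $x_{ka}$ commutes with all generators up to sign and kills $v$, so it acts by zero.

(2) By \eqref{eq:Delta},
\[
\Delta(D_i)=\sum_{(k_a)}\Big(\prod_{a\in J}x_{k_ai}\Big)\ot\Big(\prod_{a\in J}x_{ak_a}\Big),
\]
where $i\le k_a\le a$, so that $k_a\in\I^-\cup J$. A term raises the $J$-degree of the first factor by the number of $k_a$ in $J$. So it survives $\pi$ only if all $k_a$ lie in $J$ or all lie in $\I^-$.

If all $k_a$ lie in $J$, then the first product vanishes unless they are distinct. This forces $k_a=a$, and gives $D_i\ot K$.

If all $k_a$ lie in $\I^-$, then the second product belongs to $\mc B_\nu$, where $\nu_k$ is the number of $a$ with $k_a=k$. It maps $\W^0$ into $\W^1$ unless all $k_a$ are equal to one index $k$. In that case the term is $x_{ki}^\ell\ot D_k$. By Lemma \ref{lem:central}, it is zero for $k>i$ and equals $1\ot D_i$ for $k=i$.
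\qed

\begin{thm}\label{thm:Frobenius}
At $p=\zeta$, we have for every sequence $\e'$
\[
Z_{(1^\ell,\e')}(y)=\mathsf D(y)^n\,Z_{\e'}(y).
\]
\end{thm}
\pf Identify $G^{\ot h}$ with the exterior algebra on the symbols $\theta_i^{k}$ ($i\in\I^-$, $1\le k\le h$) by
\[
g_1\ot\dots\ot g_h\longmapsto g_h(\theta^h)\cdots g_1(\theta^1).
\]
For $h=2$, the operator in Lemma \ref{lem:bar}(2) becomes left multiplication by $\theta_i^2+t'^\ell\theta_i^1$. Let $R^G$ be the algebra automorphism which acts on each pair $\theta_i^1,\theta_i^2$ by \eqref{eq:Burau}, with $t^\ell,t'^\ell$ in place of $t,t'$. We claim that
\begin{equation}\label{eq:factor}
\overline R_\e=R^G\ot R_{\e'}.
\end{equation}
Both sides send $w\ot v$ to $v\ot w$ for $w\in\W^0(t)$. Both intertwine the operators of Lemma \ref{lem:bar}: the left side by Lemma \ref{lem:mult}, and the right side by construction. These operators generate $\W^0(t)\ot\W^0(t')$ from $\W^0(t)\ot v$. This follows from Lemma \ref{lem:unique} for $\e'$, and from the fact that the $\theta_i^1$ and $\theta_i^2+t'^\ell\theta_i^1$ are free generators of the exterior algebra. This proves \eqref{eq:factor}.

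Therefore $\overline\beta$ is the tensor product of the operator $\beta$ for $\e'$ and the automorphism of $G^{\ot h}$ induced by $n$ copies of $B_\beta(t^\ell)$. The operators $P$ and $\kappa$ are tensor products as well. On $G^{\ot h}$, the projection $P$ sets all $\theta_i^1$ to zero. Each $\theta_i^k$ has degree $\ell$, and $\kappa$ multiplies it by
\[
\prod_{a\in J}\frac{\kappa_a}{\kappa_i}=(-1)^\ell\zeta^{\ell(\ell-1)/2}=-1.
\]
So the graded trace on $G^{\ot h}$ is $\det(1-y^\ell B_\beta^\circ(t^\ell))^n$. The theorem follows from \eqref{eq:localize}.
\qed

\subsection{Proof of Theorem \ref{thm:main}}\label{subsec:proof}
Let $m+k=r\ell$, and consider the sequence $(1^{r\ell},0^k)$ at $p=\zeta$. Apply Proposition \ref{prop:cancel} $k$ times, Theorem \ref{thm:Frobenius} $r$ times, and then Proposition \ref{prop:boson}. We obtain
\[
Z_{(1^m)}(y)=Z_{(1^{r\ell},0^k)}(y)=\mathsf D(y)^{nr}Z_{(0^k)}(y)=\mathsf D(y)^{n(r-k)}Z^{\rm red}_k(y).
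\]
These are identities of power series in $y$, in which $\mathsf D(y)$ is invertible. If $r<k$, move the power of $\mathsf D(y)$ to the left. The two ends of the chain then give an identity of polynomials, and we may set $y=1$. The powers of $M$ in the definitions match, because
\[
mn-nk(\ell-1)=\ell\,n(r-k).
\]
This proves the first two formulas. The last formula is Theorem \ref{thm:Frobenius} for $\e'=(1^m)$ at $y=1$, multiplied by $M^{(m+\ell)n}$.
\qed

\begin{rem}{\rm
The proof uses that the highest weight is a character of the Levi subalgebra. The invariants in \cite{GP10} attached to other typical modules are not covered by it.
}\end{rem}

\end{document}
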